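\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sy}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ork}{\operatorname{Ork}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Span}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Three Points, a Conic\\ and the Open Rank of Ternary Quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ballico and De Paris proved that the maximum open rank of quartics that essentially depend on three variables is eight. We give a short proof. If the catalecticant of a quartic has rank at least four, a dimension count yields a decomposition supported on three points together with five points of a smooth conic, all outside a prescribed closed set. The other essentially ternary quartics can be decomposed along a conic alone. The argument also covers quartics that depend on fewer variables: their open rank in the plane is at most eight, except for the binary quartics with invertible catalecticant, for which it is nine.\\
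Keywords: Waring rank, open rank, ternary quartic, catalecticant.\\
MSC 2010: 15A69, 14N05.
\end{abstract}

\section{Introduction}

The \emph{Waring rank} of a form $f$ of degree $d$ is the least number of terms in an expression
\[
f={v_1}^d+\cdots+{v_r}^d
\]
with linear forms $v_i$. The \emph{open rank} $\Ork f$ is the number of terms needed when the $v_i$ must avoid an arbitrarily prescribed proper closed set. Jelisiejew \cite{J} introduced it, refining a notion of Bia\l ynicki-Birula and Schinzel \cite{BBS}, because it can be bounded by induction on the degree and on the number of variables. Write $\rk(n,d)$ for the maximum Waring rank in degree $d$ and $n$ variables. Write $\Ork(n,d)$ for the maximum open rank of those forms that \emph{essentially depend} on all $n$ variables, that is, whose first partial derivatives are linearly independent.

For plane cubics both maxima equal five \cite{J}. For plane quartics one has $\rk(3,4)=7$ \cite{K,D}, whereas the main result of Ballico and De Paris \cite{BD} is
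\[
\Ork(3,4)=8\;.
\]
Most of their work goes into the upper bound, of which we know no other proof. They split a quartic along two or three lines, adapting lemmas from \cite{D3}. The lines must stay out of the forbidden set and satisfy a nondegeneracy condition, and finding them takes a long analysis of special cases.

Here the lines are replaced by one smooth conic. A quartic annihilated by the equation of a smooth conic is a binary octic in disguise. If its catalecticant has rank $\rho$, it is a sum of $10-\rho$ powers supported on the conic, away from any given finite set. When $\rho\ge4$, we add three powers to the quartic so that the catalecticant gets rank five. This can be done with eight free parameters, and at most three of them leave the resulting conic unchanged. The conic is therefore a general one, and we obtain $3+5$ summands. When $\rho\le3$, an essentially ternary quartic is already annihilated by a suitable conic. Besides linear algebra and the theorem on the dimension of fibres, we use only Sylvester's theory of binary forms and Bertini's theorem.

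The final statement, Proposition~\ref{Main}, deals with all quartics in three variables, essential or not. It shows that the bound $\Ork f\le8$, asserted in this generality in \cite[Proposition~4.17]{BD}, has exactly one family of exceptions. These do not affect the value of $\Ork(3,4)$; see Remark~\ref{Correction}.

Several ingredients come from earlier work. Proposition~\ref{Conic} is a case of the bound for binary forms in \cite[Proposition~3.1]{BD}, and a smooth conic is used in \cite[Proposition~4.15]{BD} for quartics of cactus rank three. Proposition~\ref{Nine} is a case of an inequality of Derksen and Teitler \cite{DT}, in the form of \cite[Proposition~3]{BuT}. We prove both propositions directly. Example~\ref{Eight} is a variant of \cite[Example~3.4]{BD}, which is attributed there to a referee. Adding a general power to escape a degenerate situation is how Jelisiejew treats plane cubics in \cite{J}. Making an invertible catalecticant singular by adding one power is classical, as is the auxiliary quartic in the proof of Lemma~\ref{Exist}; see \cite{DK} and \cite[Section~5.1]{BBO}. What we contribute is the use of three added powers together with the dimension count in Proposition~\ref{High}, which makes the study of special cases unnecessary.

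\section{Preparation}

The ground field $\K$ is algebraically closed of characteristic zero. Let $S_1$ and $S^1$ be dual finite-dimensional vector spaces, with symmetric algebras $S_\bullet$ and $S^\bullet$. An element $p\in S^\bullet$ is both a polynomial function on $S_1$ and a differential operator $\partial_p$ on $S_\bullet$. The \emph{apolar ideal} of $f\in S_d$ is $I_f:=\{p\in S^\bullet:\partial_pf=0\}$. We identify $S_d$ with the dual of $S^d$ by setting $f[p]:=\partial_pf/d!$, so that
\[
v^d[p]=p(v)\qquad(v\in S_1,\ p\in S^d)\;.
\]
In particular, the $d$-th powers span $S_d$. Since scalars have $d$-th roots, a linear combination of $r$ such powers is also a sum of $r$ of them.

\begin{definition}[{\cite[Definition~2]{J}}]
Given $f\in S_d$ and a closed set $X\subsetneq\Ps S_1$, let $\Ork(f,X)$ be the least $r$ such that $f={v_1}^d+\cdots+{v_r}^d$ with all points $\Span{v_i}$ in $\Ps S_1\setminus X$. The \emph{open rank} $\Ork f$ is the supremum of $\Ork(f,X)$ over all such $X$.\footnote{In \cite{BD} one asks for the least $r$ that works for every $X$. This gives the same number: if each $r\le m$ fails for some $X_r$, then $\Ork(f,X_0\cup\cdots\cup X_m)>m$.}
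\end{definition}

The \emph{catalecticant} of a form $f\in S_{2k}$ is the linear map $C_f:S^k\to S_k$ given by
\[
C_f(q)[p]=f[pq]\qquad(p,q\in S^k)\;.
\]
We denote its rank by $\rho(f)$. Its kernel is the degree $k$ part of $I_f$. The map $C_f$ depends linearly on $f$, and for quartics
\begin{equation}\label{Add}
C_{f+v^4}(q)=C_f(q)+q(v)\,v^2\;.
\end{equation}

The following classical facts will be used.
\begin{itemize}
\item \emph{Sylvester's theorem} (\cite[Theorem~1.44 and Lemma~1.15]{IK}). The apolar ideal of a nonzero binary form $g$ of degree $d$ is generated by two coprime forms whose degrees add up to $d+2$. If a nonzero form of degree $r$ in $I_g$ has $r$ distinct roots $\Span{u_1},\ldots,\Span{u_r}$, then $g$ is a linear combination of ${u_1}^d,\ldots,{u_r}^d$.
\item \emph{Bertini's theorem} (\cite[III, 10.9 and 10.9.2]{H}). A general member of a linear system on a projective space is smooth away from the base locus.
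\end{itemize}

From now on $\dim S_1=3$, so that $\dim S^2=6$, and $X$ denotes a proper closed subset of the plane $\Ps S_1$. Note that $X$ contains only finitely many irreducible curves. When coordinates are needed, $x,y,z\in S_1$ and $\alpha,\beta,\gamma\in S^1$ are dual bases.

\section{Open rank on a conic and off a line}

We begin with the bound that a smooth conic provides.

\begin{proposition}\label{Conic}
Let $f\in S_4$ be nonzero, and suppose that some $q\in\Ker C_f$ defines a smooth conic $\Gamma\not\subseteq X$. Then $\Ork(f,X)\le10-\rho(f)$.
\end{proposition}
\begin{proof}
Parametrize $\Gamma$ by a homogeneous quadratic map $\varphi:U\to S_1$, where $\dim U=2$. The substitution $p\mapsto p\circ\varphi$ maps $S^k$ onto $\Sy^{2k}U^\ast$, with kernel $qS^{k-2}$. Since $f$ vanishes on $qS^2$, there is a nonzero binary octic $g\in\Sy^8U$ such that
\[
f[p]=g[p\circ\varphi]\qquad\text{for all }p\in S^4\;.
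\]
Surjectivity of the substitution for $k=2$ gives $\rho(g)=\rho(f)$.

Let $a\le b$, with $a+b=10$, be the degrees of the two generators of $I_g$. As $b\ge5$, the quartics in $I_g$ are the multiples of the first generator. They form a space of dimension $5-a$, so $a=\rho(g)$ and $b=10-\rho(f)$.

The generators are coprime, so the degree $b$ part of $I_g$ has no base points. Its general member therefore has $b$ distinct roots $\Span{u_1},\ldots,\Span{u_b}$, none of which is mapped by $\varphi$ into the finite set $\Gamma\cap X$. By Sylvester's theorem $g=\sum\lambda_i{u_i}^8$. Hence $f[p]=\sum\lambda_ip(\varphi(u_i))$ for all $p\in S^4$, that is, $f=\sum\lambda_i\varphi(u_i)^4$.
\end{proof}

The lower bound comes from the following forms.

\begin{definition}
A quartic $f\in S_4$ is \emph{exceptional} if $\Ker C_f=lS^1$ for some nonzero $l\in S^1$.
\end{definition}

The inclusion $lS^1\subseteq\Ker C_f$ is equivalent to $\partial_lf=0$. Thus the exceptional quartics are those that can be written in two variables and have $\rho(f)=3$. An example is $y^2z^2$, with $l=\alpha$.

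\begin{proposition}\label{Nine}
Let $f$ be exceptional, with $\Ker C_f=lS^1$, and let $L$ be the line $l=0$. Then $\Ork(f,L)\ge9$.
\end{proposition}
\begin{proof}
Choose coordinates with $l=\alpha$, so that $f\in\K[y,z]$, and put $R^\bullet:=\K[\beta,\gamma]$. A decomposition that avoids $L$ can be written as
\[
f=\sum_{i=1}^r\lambda_i(x+u_i)^4\;,\qquad u_i\in\Span{y,z}\;.
\]
Evaluating both sides at $\alpha^{4-k}p$, for $p\in R^k$, we find
\begin{equation}\label{Moments}
\sum_{i=1}^r\lambda_ip(u_i)=
\begin{cases}
0&\text{if }k\le3,\\
f[p]&\text{if }k=4.
\end{cases}
\end{equation}

For $0\le k\le4$, let $M^k\subseteq R^k$ be a complement to the left kernel of the pairing $R^k\times R^{4-k}\to\K$, $(p,p')\mapsto f[pp']$. Then $\dim M^k=\dim M^{4-k}$. No nonzero element of $R^2$ annihilates $f$, so $M^k=R^k$ for $k\le2$. Hence $M:=M^0\oplus\cdots\oplus M^4$ has dimension $1+2+3+2+1=9$.

If $r\le8$, some nonzero polynomial $p\in M$ vanishes at all the $u_i$. Let $p_k\in M^k$ be its nonzero homogeneous part of highest degree, and choose $p'\in R^{4-k}$ with $f[p_kp']\ne0$. Applying \eqref{Moments} to each homogeneous part of $pp'$ gives the contradiction
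\[
0=\sum_{i=1}^r\lambda_ip(u_i)p'(u_i)=f[p_kp']\;.\qedhere
\]
\end{proof}

\begin{example}\label{Eight}
The quartic $f=x^4+y^2z^2$ essentially depends on three variables. Let $L$ be the line $\alpha=0$. Since $\Span x\notin L$ and $y^2z^2=f-x^4$, we have
\[
9\le\Ork(y^2z^2,L)\le\Ork(f,L)+1\;.
\]
Therefore $\Ork f\ge8$.
\end{example}

\section{Maximum Open Rank for Ternary Quartics}

To apply Proposition~\ref{Conic} to a quartic with $\rho(f)\ge4$, we first add two powers to make the catalecticant invertible. A third power will then bring its rank down to five.

\begin{lemma}\label{Raise}
If $f\in S_4$ and $v\in S_1$ is general, then $\rho(f+v^4)=\min\{\rho(f)+1,6\}$.
\end{lemma}
\begin{proof}
If $\rho(f)=6$, invertibility of $C_{f+v^4}$ is an open condition on $v$ that holds at $v=0$. Otherwise, take a nonzero $p\in\Ker C_f$ and any $v$ with $p(v)\ne0$. Evaluating \eqref{Add} at $p$ gives $C_{f+v^4}(q)[p]=q(v)p(v)$, so every $q\in\Ker C_{f+v^4}$ vanishes at $v$. By \eqref{Add} again,
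\[
\Ker C_{f+v^4}=\{q\in\Ker C_f:q(v)=0\}\;,
\]
which is a hyperplane in $\Ker C_f$.
\end{proof}

Given $f$ and $X$, call a basis $(v_1,v_2,v_3)$ of $S_1$ \emph{admissible} if
\begin{itemize}
\item none of the points $\Span{v_i}$ lies in $X$;
\item the quartic $g:=f+{v_1}^4+{v_2}^4+{v_3}^4$ has $\rho(g)=5$;
\item a generator $q$ of $\Ker C_g$ vanishes at none of the $v_i$.
\end{itemize}
The conic $q=0$ is allowed to be singular, or to lie in $X$.

\begin{lemma}\label{Exist}
If $f\in S_4$ and $\rho(f)\ge4$, then an admissible basis exists.
\end{lemma}
\begin{proof}
By Lemma~\ref{Raise} there are independent $v_1,v_2$, with $\Span{v_1},\Span{v_2}\notin X$, such that $h:=f+{v_1}^4+{v_2}^4$ has invertible catalecticant. For $w\in S_1$ put
\[
q_w:={C_h}^{-1}(w^2)\in S^2\;.
\]
We claim that $q_w(v_1)$, $q_w(v_2)$ and $q_w(w)$ are nonzero polynomials in $w$.

For the first two, note that $q_w(v)=v^2[q_w]=h[q_vq_w]$ is symmetric in $v$ and $w$. Thus $q_w(v_i)=q_{v_i}(w)$, and $q_{v_i}\ne0$. For the third, take any decomposition $h=\sum_j{w_j}^4$. For all $p\in S^2$ we have $C_h(p)=\sum_jp(w_j){w_j}^2$, hence $p=\sum_jp(w_j)\,q_{w_j}$. Taking the trace of both sides, as linear maps of $p$, we get
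\[
6=\sum_jq_{w_j}(w_j)\;,
\]
and the claim follows.

Choose $w\notin\Span{v_1,v_2}$, with $\Span w\notin X$, at which none of the three polynomials vanishes. Since $q_w(w)$ is homogeneous of degree four in $w$, we can rescale $w$ so that $q_w(w)=-1$. For $g:=h+w^4$, equation \eqref{Add} now gives
\[
C_g(q_w)=w^2+q_w(w)\,w^2=0\;.
\]
Also $\rho(g)\ge5$, because $C_g-C_h$ has rank one. So $q_w$ generates $\Ker C_g$, and $(v_1,v_2,w)$ is admissible.
\end{proof}

The key point is that one admissible basis forces the existence of so many others that their conics are dense among all conics.

\begin{proposition}\label{High}
If $f\in S_4$ and $\rho(f)\ge4$, then $\Ork(f,X)\le8$.
\end{proposition}
\begin{proof}
In the nine-dimensional space of triples $(v_1,v_2,v_3)$, let $Z$ be defined by the single equation $\det C_g=0$, where $g=f+{v_1}^4+{v_2}^4+{v_3}^4$. Every component of $Z$ has dimension at least eight. On the open subset of $Z$ where $\rho(g)=5$, the kernel of $C_g$ defines a morphism to $\Ps S^2$, given locally by a nonzero column of the adjugate matrix. Hence the admissible bases form an open subset $Y$ of $Z$. It is nonempty by Lemma~\ref{Exist}, so $\dim Y\ge8$. Consider
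\[
\kappa:Y\to\Ps S^2\;,\qquad(v_1,v_2,v_3)\mapsto\Ker C_g\;.
\]

We show that the fibres of $\kappa$ have dimension at most three. Fix a nonzero $q\in S^2$. By \eqref{Add}, every basis in $\kappa^{-1}(\Span q)$ satisfies
\[
-C_f(q)=q(v_1)\,{v_1}^2+q(v_2)\,{v_2}^2+q(v_3)\,{v_3}^2\;.
\]
Write $q(v_i)={c_i}^2$, so that $c_i\ne0$, and set $u_i:=c_iv_i$. Then $(u_1,u_2,u_3)$ is a basis and
\[
-C_f(q)={u_1}^2+{u_2}^2+{u_3}^2\;,\qquad{c_i}^4=q(u_i)\;,\qquad v_i=u_i/c_i\;.
\]
Any two bases that satisfy the first equation differ by an element of the orthogonal group $O(3)$, which has dimension three. For each such basis, the other equations leave finitely many possibilities for $(v_1,v_2,v_3)$. This proves the bound on the fibres.

The image of $\kappa$ therefore has dimension at least $8-3=5$, so it is dense in $\Ps S^2$. In particular, it meets the nonempty open set of smooth conics not contained in $X$. For a basis in $Y$ lying over such a conic, Proposition~\ref{Conic} gives $\Ork(g,X)\le10-5=5$. Since $f=g-{v_1}^4-{v_2}^4-{v_3}^4$, we get $\Ork(f,X)\le8$.
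\end{proof}

When the catalecticant has smaller rank, no powers need to be added.

\begin{lemma}\label{Low}
If $f\in S_4$ is not exceptional and $\rho(f)\le3$, then some $q\in\Ker C_f$ defines a smooth conic not contained in $X$.
\end{lemma}
\begin{proof}
The space $W:=\Ker C_f$ has dimension at least three. If the linear system $\Ps W$ has one smooth member, then it has infinitely many, and they cannot all lie in $X$. So suppose that all its members are singular.

The system has no fixed component. Indeed, such a component would be a line $l=0$, giving $W\subseteq lS^1$ and hence $W=lS^1$, so that $f$ would be exceptional. Thus the base locus is finite. By Bertini's theorem a general member is singular at some base point. Being singular at a given point is a linear condition, so all members are singular at one and the same point, say $\Span x$.

It follows that $W\subseteq\Span{\beta^2,\beta\gamma,\gamma^2}$. Equality holds by dimension, so $\rho(f)=3$. But a quartic annihilated by $\beta^2,\beta\gamma,\gamma^2$ has the form $x^3v$ with $v\in S_1$. Its second derivatives lie in $\Span{x^2,xv}$, so $\rho(f)\le2$, a contradiction.
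\end{proof}

We can now prove the main result.

\begin{proposition}\label{Main}
Let $\dim S_1=3$ and $f\in S_4$. If $f$ is not exceptional, then $\Ork f\le8$. If $f$ is exceptional, then $\Ork f=9$. Moreover,
\[
\Ork(3,4)=8\;.
\]
\end{proposition}
\begin{proof}
Fix $X$. We may assume $f\ne0$, so that $\rho(f)\ge1$. Suppose first that $f$ is not exceptional. If $\rho(f)\ge4$, Proposition~\ref{High} applies. If $\rho(f)$ is $2$ or $3$, Lemma~\ref{Low} and Proposition~\ref{Conic} give $\Ork(f,X)\le10-\rho(f)\le8$.

If $\rho(f)=1$, then $f$ is a fourth power. Indeed, there is a nonzero $Q\in S_2$ with $f[pq]=Q[p]\,Q[q]$ for all $p,q\in S^2$. Then $Q[l^2]\,Q[m^2]=Q[lm]^2$ for all $l,m\in S^1$, so $Q=v^2$ for some $v$, and $f=v^4$. Take a line through $\Span v$ that is not contained in $X$, and five points on it outside $X$. Their fourth powers span the corresponding space of binary quartics, so $\Ork(f,X)\le5$.

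Now let $f$ be exceptional. By Lemma~\ref{Raise} we have $\rho(f+v^4)=4$ for some $\Span v\notin X$. Proposition~\ref{High} then gives $\Ork(f,X)\le8+1$, and Proposition~\ref{Nine} gives $\Ork f\ge9$.

Finally, a quartic that essentially depends on three variables is not exceptional. Hence $\Ork(3,4)\le8$, and equality holds by Example~\ref{Eight}.
\end{proof}

\begin{remark}\label{Correction}
In \cite{BD}, Proposition~4.17 states that $\Ork f\le8$ for every $f\in S_4$, and Proposition~4.15 states that cactus rank three implies open rank seven. By Proposition~\ref{Nine}, exceptional quartics such as $y^2z^2$ must be excluded from both statements. The proof of the latter assumes that a scheme of degree three computing the cactus rank cannot lie on a line, but this is what happens for exceptional quartics. The equality $\Ork(3,4)=8$, and the bounds on $\Ork(n,d)$ deduced from it in \cite[Remark~4.18]{BD}, concern forms that essentially depend on all the variables and are unaffected.
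\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} E.~Ballico, A.~De Paris, \emph{Generic power sum decompositions and bounds for the Waring rank}, Discrete Comput. Geom. 57 (2017), 896--914; arXiv:1312.3494. Statement numbers refer to the accepted version.

\bibitem{BBO} A.~Bernardi, G.~Blekherman, G.~Ottaviani, \emph{On real typical ranks}, Boll. Unione Mat. Ital. 11 (2018), 293--307; arXiv:1512.01853.

\bibitem{BBS} A.~Bia\l ynicki-Birula, A.~Schinzel, \emph{Representations of multivariate polynomials by sums of univariate polynomials in linear forms}, Colloq. Math. 112 (2008), 201--233.

\bibitem{BuT} J.~Buczy\'nski, Z.~Teitler, \emph{Some examples of forms of high rank}, Collect. Math. 67 (2016), 431--441; arXiv:1503.08253.

\bibitem{D} A.~De Paris, \emph{A proof that the maximum rank for ternary quartics is seven}, Matematiche (Catania) 70 (2015), no.~2, 3--18.

\bibitem{D3} A.~De Paris, \emph{The asymptotic leading term for maximum rank of ternary forms of a given degree}, Linear Algebra Appl. 500 (2016), 15--29.

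\bibitem{DT} H.~Derksen, Z.~Teitler, \emph{Lower bound for ranks of invariant forms}, J. Pure Appl. Algebra 219 (2015), 5429--5441.

\bibitem{DK} I.~Dolgachev, V.~Kanev, \emph{Polar covariants of plane cubics and quartics}, Adv. Math. 98 (1993), 216--301.

\bibitem{H} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{IK} A.~Iarrobino, V.~Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Mathematics 1721, Springer, 1999.

\bibitem{J} J.~Jelisiejew, \emph{An upper bound for the Waring rank of a form}, Arch. Math. (Basel) 102 (2014), 329--336; arXiv:1305.6957.

\bibitem{K} J.~Kleppe, \emph{Representing a Homogenous Polynomial as a Sum of Powers of Linear Forms}, thesis, University of Oslo, 1999.

\end{thebibliography}

\end{document}
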